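# Realistic Compactification in Lovelock Gravity of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study dynamical compactification of spatially flat cosmological models in Lovelock gravity of order $N$ with $D$ extra dimensions. Smooth transitions from the high-energy Kasner regime to an exponential solution with three expanding and $D$ contracting dimensions are known for $N=2,3$. For $N\geqslant4$ they were recently found to be absent in models with two isotropic subspaces. We prove that they exist at every order, with an exactly isotropic three-space, once the extra dimensions may be anisotropic initially. In the vacuum case they exist for every even $D\geqslant\max(6,2N-2)$, $\alpha>0$, and an open set of arbitrarily small higher couplings. In the $\Lambda$-term case they exist for every $N\geqslant3$ and $D\geqslant2N-2$ whenever $\Lambda>0$, $\alpha\Lambda>-3/2$ and the highest coupling is sufficiently negative. Thus neither the Gauss–Bonnet upper bound on $\alpha\Lambda$ nor the restriction $\alpha>0$ is needed. We also prove that for $N\geqslant4$ the initial anisotropy cannot be dispensed with.

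## 1. Introduction

Since the work of Kaluza and Klein [1], theories with extra dimensions have had to explain why only three spatial dimensions are large. The most economical explanation is dynamical: the field equations themselves make three dimensions grow and the others shrink. Lovelock gravity [2] is a natural setting for this question. Its equations are of second order, and its terms have been proposed as the curvature corrections of string theory [3].

Flat Lovelock cosmologies have power-law solutions at high energy [4–6] and anisotropic exponential solutions [7], whose stability was studied in [8]. Pavluchenko [9] described the transitions between them in Einstein–Gauss–Bonnet (EGB) gravity, taking space to be a product of isotropic three- and $D$-dimensional subspaces. The principal realistic regime is $K_3\to E_{3+D}$. It leads from the Gauss–Bonnet Kasner solution to an exponential solution with expanding three-space and contracting extra dimensions. After combining its domain of existence with other constraints, he obtained

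$$\alpha>0,\qquad D\geqslant2,\qquad \alpha\Lambda\leqslant\frac{3D^2-7D+6}{4D(D-1)},\tag{1}$$

along with a lower bound on $\alpha\Lambda$. He also found transitions starting from a Taub-like regime $P_{(1,0)}$, whose viability was left in question. The effect of anisotropy in EGB gravity was later examined numerically [10,11].

In vacuum cubic Lovelock gravity the transition $K_5\to E_{3+D}$ was found only for $D\geqslant8$ and $\alpha>0$ [12]. Most recently, Pavluchenko [13] found that for $N\geqslant4$ no Kasner solution with two isotropic subspaces has an expanding three-space and contracting extra dimensions. He concluded that the transition does not exist at these orders, and that this may obstruct compactification in Lovelock gravity altogether.

In this paper we show that the obstruction comes from the *ansatz*. We keep the three-space isotropic and require the same final state $E_{3+D}$, but let the extra dimensions start with different rates. All the results are analytic.

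The paper is arranged as follows. We first reduce the equations of motion to an algebraic problem. We then treat the vacuum case and the $\Lambda$-term case, summarizing each in a theorem. In the Discussion we prove that the enlargement of the *ansatz* is necessary and describe the limits of the results.

## 2. Equations of Motion

We take the Lagrangian $\sqrt{-g}\,\big(-\Lambda+\sum_{k=1}^N\alpha_kL_k\big)$, where $L_k$ are the Lovelock invariants normalized as in [9], $\alpha_1=1$ and $\alpha_2=\alpha$. The metric is $\mathrm{diag}(-1,a_1^2,\dots,a_{D+3}^2)$. Let $H_i=\dot a_i/a_i$, $\mathbf H=(H_i)$ and $\theta=\sum H_i$, and let $e_k$ be the elementary symmetric polynomials. Define

$$F(\mathbf H)=\sum_{k=0}^Nc_ke_{2k}(\mathbf H),\qquad c_0=\frac\Lambda2,\qquad c_k=k\,(2k-2)!\,\alpha_k\quad(k\geqslant1),$$

so that $c_1=1$ and $c_2=4\alpha$. Subscripts on $F$ denote partial derivatives. The Bianchi-I equations [6,9] take the form

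$$\mathcal E\equiv\sum_iH_iF_i-F=\sum_k(2k-1)c_ke_{2k}=0,\qquad \dot F_i+\theta F_i=F.\tag{2}$$

To match the form given in those references, apply $e_1e_{2k-1}=2k\,e_{2k}+\sum_jH_j^2\,\partial_je_{2k-1}$ to the variables other than $H_i$.

Since $F$ is symmetric and affine in each variable,

$$F_{ii}=0,\qquad F_i-F_j=(H_j-H_i)F_{ij}.\tag{3}$$

For $i\neq j$, $F_{ij}=\sum_kc_ke_{2k-2}$ is evaluated with $H_i$ and $H_j$ omitted. Subtracting the dynamical equations gives the known first integrals (cf. [5,14])

$$F_i-F_1=C_is,\qquad s=(a_1\cdots a_{D+3})^{-1}.\tag{4}$$

An *ansatz* is a subspace $\mathcal H$ obtained by grouping the directions into blocks with equal Hubble parameters. We often label derivatives by blocks. For example, $F_{hh}$ means $F_{ij}$ for two *different* directions in the block with rate $h$.

Let $\Psi=(\mathcal E;\,F_i-F_1)$, with one $i$ from each block other than the first. We call a point of $\mathcal H$ *regular* if $\theta>0$ and the Hessian of $F$ is invertible on $\mathcal H$. Nonstandard singularities cannot occur at such points. We shall use two facts.

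* Since $d\mathcal E=\sum H_i\,dF_i$, a point with $\theta>0$ is regular exactly when $d\Psi$ is invertible.
* If $\mathcal H$ is enlarged by splitting a block with rate $h$, the Hessian at a point of the original $\mathcal H$ acquires only the additional eigenvalue $-F_{hh}$.

A superscript "top" means that only the term $k=N$ is kept. A *regular transition* is a curve $\mathbf H(s)\in\mathcal H$, $0\leqslant s<\infty$, with the following properties.

1. $\Psi(\mathbf H(s))=(0;Cs)$ for a constant vector $C$, and all points of the curve are regular.
2. $\mathbf H(0)=(H_*,H_*,H_*,h_*,\dots,h_*)$ with $H_*>0>h_*$.
3. As $s\to\infty$, $s^{-1/(2N-1)}\mathbf H(s)$ tends to a point $\mathbf P$ that has no zero component and is regular for $F^{\rm top}$.

**Lemma.** *A regular transition defines a smooth solution of (2) on $0<t<\infty$. It tends to the exponential solution $\mathbf H(0)$ as $t\to\infty$. As $t\to0$, $tH_i\to p_i\neq0$, where*

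$$\sum p_i=2N-1,\qquad e_{2N}(p)=0.\tag{5}$$

*All data in $\mathcal H$ that satisfy the constraint and lie close enough to a point $\mathbf H(s_0)$, $s_0>0$, also lie on regular transitions. Regular transitions persist under small changes of the couplings.*

Equations (5) define the Kasner regime $K_{2N-1}$, so the solution is a transition $K_{2N-1}\to E_{3+D}$.

*Proof.* Put $t=\int_s^\infty ds'/(s'\theta)$, so that $\dot s=-\theta s$. By (4), $X=\dot F_i+\theta F_i$ does not depend on $i$. Then $0=\dot{\mathcal E}=\sum H_i\dot F_i=\theta(X-F)$, which gives (2).

The integral diverges as $s\to0$. As $s\to\infty$, it gives $t\mathbf H\to(2N-1)\mathbf P/e_1(\mathbf P)$. The leading term of the constraint gives $e_{2N}(\mathbf P)=0$.

For large $s$ put $\sigma=s^{-1/(2N-1)}$. The equations of the curve become $\Psi^{\rm top}(\sigma\mathbf H)+O(\sigma^2)=(0;C)$, and are polynomial in $\sigma$ and $\sigma\mathbf H$. The curve together with its end $\sigma=0$ is therefore a compact arc, and the implicit function theorem applies at each of its points. Hence it persists under small changes of $C$ and of the couplings. The final point keeps its two-block form, because the same theorem applies in the two-block subspace and the solution is locally unique.

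Finally, $\Psi$ is a local diffeomorphism. The perturbed curves therefore fill a neighborhood of $\mathbf H(s_0)$ in the constraint surface. ∎

For $D=2N-3$ the polynomial $e_{2N}(p)$ is the product of all the exponents, and for smaller $D$ it vanishes identically. So $D\geqslant2N-2$ is the full range in which such transitions can be sought.

## 3. The Vacuum Case

The argument is the same for $\Lambda=0$ and $\Lambda<0$, so we assume $\Lambda\leqslant0$. Let $N\geqslant2$, $\alpha>0$ and $D=2d\geqslant\max(6,2N-2)$. We choose the couplings

$$c_k=4\alpha(-\ell)^{k-2}\binom{N-2}{k-2}\Big/\binom{d-1}{k-2},\qquad 2\leqslant k\leqslant N,\qquad 0\leqslant\ell\leqslant4\alpha.\tag{6}$$

The *ansatz* has three directions with rate $H$, and two blocks of $d$ directions each with rates

$$h_\pm=\eta\pm b.\tag{7}$$

We normalize the first integrals as

$$s=\tfrac12(F_++F_-)-F_1,\qquad \tfrac12(F_--F_+)=bF_{+-}=\varepsilon s.\tag{8}$$

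The constant $\varepsilon$ measures the shear of the extra dimensions. We shall show that a small nonzero $\varepsilon$ replaces the regime $P_{(1,0)}$ by a true Kasner regime.

### 3.1. The Gauss–Bonnet Trajectory

First let $\ell=b=0$ and write $h=\eta$. The trajectory $P_{(1,0)}\to E_{3+D}$ was found in [9]. We need to know that it is regular in the larger space (7).

Put $\delta=-h/H$, $w=(D-1)\delta$, $R=4\alpha H^2$, and

$$U=3-3D\delta+\tbinom D2\delta^2,\qquad Q=1-2w+\tbinom{D-1}2\delta^2,\qquad Y=Q+\tfrac w2-\tfrac14\tbinom{D-1}3\delta^3.$$

Then $e_2=H^2U$ and $e_4=-D\delta H^4Y$, and the constraint reads

$$RU-3D\delta YR^2=2\alpha\Lambda.\tag{9}$$

For $0<w\leqslant1$,

$$Q+\tfrac{11}{24}w\leqslant Y<1-\tfrac32w+\tfrac12w^2.\tag{10}$$

Hence $Y$ has a first positive zero $\delta_1$, at which $w<1$ and $Q<0$. On this range $U$ decreases, and at $w=1$ it equals $3-5D/(2D-2)\geqslant0$. So $U>0$ on $[0,\delta_1]$.

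It follows that on $(0,\delta_1)$ Equation (9) has a unique positive root $R$. This root is simple, satisfies $R\geqslant U/(3D\delta Y)$, and diverges at both ends. As $\delta\to0$ we have $DHh\to-1/c_2$; this is the regime $P_{(1,0)}$.

The second derivatives are

$$\begin{aligned}F_{Hh}&=1+RQ,\\ F_{HH}&=F_{Hh}-R(1+\delta)(1-w)=1-RD\delta(1-w/2),\\ F_{hh}&=F_{Hh}+R(1+\delta)\big(2-(D-2)\delta\big).\end{aligned}$$

The function $F_{Hh}$ runs from $+\infty$ to $-\infty$. Let $\delta_*$ be its first zero. On $(0,\delta_*]$ we have $F_{hh}>0$ and $\theta=H(3-D\delta)>0$, and at $\delta_*$ we have $F_{HH}<0$.

The determinant of the two-block Hessian is

$$3D\left[2(D-1)F_{HH}F_{hh}-3DF_{Hh}^2\right].\tag{11}$$

It is negative wherever $F_{HH}\leqslant0$. To treat the remaining points we use the identity

$$3Y-U\left(1-\tfrac w2\right)=3\delta Q-\tfrac18(D-1)(D-6)\delta^2\big(4-(D-3)\delta\big).$$

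Together with the lower bound on $R$, it gives $F_{HH}\leqslant\delta Q/Y$.

Suppose $F_{HH}>0$. Then $Q>0$, and (10) gives $Y>2\delta$. Since $\delta<1/5$,

$$R(1+\delta)^2F_{HH}<RQ\leqslant\tfrac14F_{Hh}^2.$$

Also $F_{hh}=2F_{Hh}-F_{HH}+R(1+\delta)^2$, so $F_{HH}F_{hh}\leqslant\frac54F_{Hh}^2$. Thus (11) is again negative.

Since $F_{hh}>0$, the whole arc $0<\delta\leqslant\delta_*$ is regular in the space (7). In particular $s=(H-h)F_{Hh}$ has nonzero derivative along it. So $s$ decreases from $\infty$ to $0$, and the arc ends at $E_{3+D}$.

### 3.2. The High-Energy Part

Now let $\ell>0$. Put $z=b^2$, $\omega=DH\eta$ and $j=N-2$. The generating function of the symmetric polynomials of the extra dimensions is

$$\big((1+X\eta)^2-X^2z\big)^d=(1-X^2z)^d+DX\eta\,(1-X^2z)^{d-1}+O(\eta^2).$$

It follows that $F/H^2$ is a polynomial in $\omega$, $z$ and $H^{-2}$. Give these variables the weights $1$, $1$ and $-1$. Then the $k$th Lovelock term has weight $k-1$.

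In the next formulas the dots stand for terms containing $H^{-2}$:

$$F/H^2=\omega\rho+3(1-dI)+\dots,\qquad I=\int_0^z\rho\,dz,$$

$$\rho(z)=\sum_{k=2}^Nc_k\binom{d-1}{k-2}(-z)^{k-2}=4\alpha(1+\ell z)^j.$$

We have $\frac12(F_++F_-)=\partial_\eta F/D$ and $F_{+-}=-\partial_zF/d$. Therefore

$$\begin{aligned}\mathcal E/H^2&=\omega(3\rho+2z\rho')+3(1-dI-2dz\rho)+\dots,\\ s/H^3&=\rho+\dots,\\ F_{+-}/H^2&=3\rho-\omega\rho'/d+\dots.\end{aligned}\tag{12}$$

These polynomials have weights at most $N-1$, $N-2$ and $N-2$.

To cover all $z$ at once, introduce

$$v=\frac1{1+z},\qquad \Omega=v\omega,\qquad \chi=\frac{1+z}{H^2}.$$

Multiplying the three expressions (12) by $v^{N-1}$, $v^{N-2}$ and $v^{N-2}$ gives polynomials $\tilde{\mathcal E}$, $\tilde s$ and $\tilde F$ in $(v,\Omega,\chi)$. At $v=0$ only the top Lovelock term survives.

At $\chi=0$ the constraint is linear in $\Omega$, with a coefficient that is positive for all $v\in[0,1]$. For small $\chi_0$ it therefore has an analytic solution $\Omega(v,\chi)$ on $[0,1]\times[0,\chi_0]$. We substitute this solution into $\tilde s$ and $\tilde F$. At $\chi=0$ we get $\tilde s=v^j\rho$ and $\tilde F=v^jW$, where

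$$W=\frac{3(3\rho^2-\rho'I+\rho'/d)}{3\rho+2z\rho'}=3\rho\,\frac{2j+3}{j+1}\,\frac{1+a(1-\lambda)^{j+1}}{3+2j\lambda}.$$

Here

$$\lambda=\frac{\ell z}{1+\ell z},\qquad a=\frac{j+j(j+1)\ell/(4\alpha d)}{2j+3}\in[0,1].$$

In particular $\tilde s$ and $\tilde F$ are positive on the rectangle if $\chi_0$ is small.

Since $b^2/H^2=(1-v)\chi$, the second equation of (8) becomes

$$(1-v)\,\chi\,G(v,\chi)=\varepsilon^2,\qquad G=(\tilde F/\tilde s)^2.\tag{13}$$

Take $\chi_0$ so small that $\partial_\chi(\chi G)>0$. For small $\varepsilon>0$, Equation (13) then defines a curve $\chi(v)$ on $0\leqslant v\leqslant v_\varepsilon$. It satisfies $\chi(v_\varepsilon)=\chi_0$, and $v_\varepsilon\to1$ as $\varepsilon\to0$. Differentiating (13) shows that $d\ln\chi/d\ln z$ is bounded uniformly in $\varepsilon$.

On this curve $H=b\tilde F/(\varepsilon\tilde s)$. Hence

$$s=\varepsilon^{-3}z^{3/2}\,\frac{W^3}{\rho^2}\,\Theta(v,\chi),$$

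where $\Theta$ is analytic and $\Theta(v,0)=1$. Using $d\lambda/d\ln z=\lambda(1-\lambda)$, we obtain

$$\frac{d\ln s}{d\ln z}=\frac32+j\lambda-\frac{6j\lambda(1-\lambda)}{3+2j\lambda}-\frac{3a(j+1)\lambda(1-\lambda)^{j+1}}{1+a(1-\lambda)^{j+1}}+O(\chi_0).$$

The second and third terms sum to at least $j\lambda(2j\lambda-3)/(3+2j\lambda)\geqslant-3/8$. The fourth is at least $-3/e$. Thus

$$\frac{d\ln s}{d\ln z}\geqslant\frac98-\frac3e+O(\chi_0)>0\tag{14}$$

for small $\chi_0$. We also have $\theta=H(3+\Omega\chi)>0$.

We have solved the constraint for $\Omega$ and (13) for $\chi$, each time with a nonzero derivative. By (14), $s$ has a nonzero derivative along the resulting curve. So $d\Psi$ is invertible and the curve is regular.

As $z\to\infty$, $\chi$ tends to a value $\chi_K>0$, with $\sqrt{\chi_K}=(N-1)\varepsilon/3+O(\varepsilon^3)$. In this limit

$$\frac{s}{H^{2N-1}}\to\chi_K^{\,j}\tilde s>0,\qquad \frac{h_\pm}H\to\frac{\Omega\chi_K}D\pm\sqrt{\chi_K}\neq0.$$

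The same two derivatives are nonzero at $v=0$, and $s^{\rm top}\propto H^{2N-1}$ along the limiting ray. So the limit is regular for $F^{\rm top}$, and property 3 holds.

### 3.3. Joining the Two Parts

At $z=0$ the polynomials (12) depend continuously on $\ell$, including at $\ell=0$. For $H^{-2}=0$ they give

$$\omega=-1/c_2,\qquad s/H^3=c_2,\qquad F_{+-}/H^2=3c_2+j\ell/d.$$

Hence there is an $H_{\min}$, independent of $\ell\in[0,4\alpha]$, above which this branch of the two-block constraint exists and is regular in the space (7).

For $\ell=0$ this branch is the initial part of the arc of Section 3.1. The rest of that arc is compact and regular, so it persists for small $\ell$. Fix such an $\ell>0$. We now have a regular curve with $\varepsilon=0$ for all $s\geqslant0$.

Next fix $\chi_0<H_{\min}^{-2}$ as in Section 3.2. Take a compact part of the $\varepsilon=0$ curve that contains both $s=0$ and, in its interior, the point with $H^{-2}=\chi_0$. By the implicit function theorem this part persists for small $\varepsilon$.

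As $\varepsilon\to0$, the end $(v_\varepsilon,\chi_0)$ of the high-energy curve tends to that interior point. Both curves solve (8) and the constraint, so by local uniqueness they join. Together they form a regular transition.

### 3.4. Conclusions on the Vacuum Case

Applying the Lemma, we obtain the following.

**Theorem 1.** *Let $N\geqslant2$, let $D\geqslant\max(6,2N-2)$ be even, and let $\alpha>0$ and $\Lambda\leqslant0$. Take the couplings (6) with any sufficiently small $\ell>0$. Then every sufficiently small $\varepsilon>0$ gives a smooth transition $K_{2N-1}\to E_{3+D}$. The three-space is isotropic and expands at all times. The Kasner exponents are*

$$p_H=\frac{2N-1}3+O(\varepsilon^2),\qquad p_\pm=\pm\frac{(2N-1)(N-1)}9\,\varepsilon+O(\varepsilon^2).$$

*Such transitions fill an open set of data of the form (7) on the constraint surface, and they persist on an open set of couplings.*

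This also clarifies the regime $P_{(1,0)}$. For these couplings it is the zero-shear limit of solutions that begin in a true Kasner regime.

## 4. The $\Lambda$-Term Case

Now let $N\geqslant3$, $D\geqslant2N-2$ and $\Lambda>0$. Fix $c_2,\dots,c_{N-1}$, subject only to

$$\gamma\equiv4\alpha+6/\Lambda>0,\qquad\text{that is,}\qquad\alpha\Lambda>-3/2.$$

We take $c_N$ large and negative. In this section

$$m=2N-3,\qquad d=D-1,\qquad \beta=\frac{D-m}m>0,\qquad g=-c_N\binom d{m-1},\qquad H_0=\sqrt{\Lambda/6}.$$

We begin with three directions of rate $H$, one of rate $y$, and $d$ of rate $h$. We write $h=-x$, $y=rx$ and $\delta=x/H$.

### 4.1. Reduction to a Single Equation

By (3), the first integrals can be written as

$$s=F_H-F_y=-(H-y)F_{Hy},\qquad (y-h)F_{yh}=\frac{m-1}d\,Ts,\tag{15}$$

with a constant $T$. Define $K$ and $L$ by

$$F_{Hy}=-gH^2x^{m-1}K,\qquad F_{yh}=\frac{m-1}d\,gH^3x^{m-2}L.$$

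Neither depends on $y$. The second equation of (15) is $(r+1)L=T(1-r\delta)K$, so

$$r=\frac{TK-L}{L+T\delta K}.\tag{16}$$

Expanding the top term, in which $m$ is odd, gives

$$K^{\rm top}=1-2\beta\delta+O(\delta^2),\qquad L^{\rm top}=1-\frac{3m\beta}{m-1}\,\delta+O(\delta^2),$$

$$F^{\rm top}=gH^3x^m\big[\Phi_0(\delta)-r\Phi_1(\delta)\big],$$

where

$$\Phi_0=\beta-\frac{3\beta(m\beta-1)}{m+1}\,\delta+O(\delta^2),\qquad \Phi_1=1-3\beta\delta+O(\delta^2).$$

Let $r^{\rm top}$ be (16) evaluated with $K^{\rm top}$ and $L^{\rm top}$, and put $Z(\delta,T)=\Phi_0-r^{\rm top}\Phi_1$. Then $Z(0,T)=1+\beta-T$. At $T=1+\beta$,

$$r^{\rm top}=\beta+\frac{3\beta(1+\beta)}{m-1}\,\delta+O(\delta^2),\qquad \partial_\delta Z\big|_{\delta=0}=-\kappa,\qquad \kappa\equiv\frac{6\beta(1+\beta)}{m^2-1}>0.$$

Define the small parameter $\epsilon$ by $(m+2)\kappa g\epsilon^{m+1}=1$, and put $\delta_K=\epsilon/H_0$. Choose $T=1+\beta+O(\epsilon)$ so that $Z(\delta_K,T)=0$. For $\delta=O(\epsilon)$ we then have

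$$Z=\big(\kappa+O(\epsilon)\big)(\delta_K-\delta).\tag{17}$$

Set $x=\epsilon\xi$ and $H=H_0u$. We shall see that the constraint is a small perturbation of

$$f(u,\xi)\equiv3-3u^{-2}+\xi^m(u-\xi)=0.\tag{18}$$

Since $f$ increases with $u$, Equation (18) has a unique positive root $u_0(\xi)$. For $\xi\leqslant1$ we have $f(1,\xi)\geqslant0$, so $u_0\leqslant1$, and then (18) gives $u_0^2\geqslant3/4$. For $\xi\geqslant1$ we have $f(1,\xi)\leqslant0\leqslant f(\xi,\xi)$, so $\max(1,\xi-3)\leqslant u_0\leqslant\xi$. Thus $u_0/(1+\xi)$ lies between two positive constants.

We work in the region

$$|\ln(u/u_0)|\leqslant1,\qquad \nu\equiv\frac1{gx^{m-1}}=(m+2)\kappa\,\epsilon^2\xi^{1-m}\leqslant\frac2\gamma.\tag{19}$$

There $H^{-1}=O(1)$ and $\delta=O(\epsilon)$. Relative to the top term, the $k$th Lovelock term has size

$$\nu_k=\nu x^{2k-4}=g^{-1}x^{-2(N-k)},\qquad 2\leqslant k\leqslant N-1.$$

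Each $\nu_k$ decreases with $x$. At the smallest allowed $x$ we have $\nu=2/\gamma$ and $x=O(\epsilon)$. Hence $\nu_k=O(\epsilon)$ for $k\geqslant3$.

The error terms below are built from the monomials $\delta$, $\nu_k$, $H$ and $x$, multiplied by smooth functions of bounded monomials. The estimates in the rest of this subsection are therefore uniform in (19), and remain valid after applying $u\partial_u$ or $\xi\partial_\xi$.

Including the lower-order terms, we find

$$\begin{aligned}K&=K^{\rm top}-\nu(c_2+H^{-2})+O\Big(\nu\delta+\sum_{k\geqslant3}\nu_k\Big),\\ L&=L^{\rm top}+O\Big(\nu\delta+\sum_{k\geqslant3}\nu_k\Big).\end{aligned}\tag{20}$$

So $r$ is bounded, and $r-r^{\rm top}=O\big(\sum_{k\geqslant2}\nu_k\big)$.

In $\mathcal E/H^2$, the terms $k=0,1$ give $3-3u^{-2}+O(\delta)$, and the terms $2\leqslant k\leqslant N-1$ give $O(Hx^{2k-3})$. The top term gives

$$(m+2)gHx^m\big[Z-(r-r^{\rm top})\Phi_1\big].$$

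Since $gHx^m\nu_k=Hx^{2k-3}$, the correction to $Z$ is of the same size as the intermediate terms. Using (17), we arrive at

$$\mathcal E/H^2=f(u,\xi)+O\big(\epsilon(1+\xi)^{m+1}\big).\tag{21}$$

### 4.2. The Trajectory

In the region (19), $u\partial_uf=6u^{-2}+u\xi^m$ is bounded above and below by positive multiples of $(1+\xi)^{m+1}$. Also $\xi\partial_\xi f=O\big((1+\xi)^{m+1}\big)$. So for small $\epsilon$ the constraint has exactly one root $u(\xi)$ in (19) for each allowed $\xi$. This root is simple, and

$$u=u_0\big(1+O(\epsilon)\big),\qquad n\equiv\frac{d\ln u}{d\ln\xi}=n_0+O(\epsilon),$$

where $n_0=d\ln u_0/d\ln\xi$ is bounded.

Differentiate (18), and use (18) again to eliminate $u_0\xi^m$. This gives

$$m-1+3n_0=\frac{3(2m+1)-9u_0^{-2}+(m+2)\xi^{m+1}}{9u_0^{-2}-3+\xi^{m+1}}\geqslant1.\tag{22}$$

The inequality holds because the denominator equals $u\partial_uf>0$, while $9u_0^{-2}\leqslant12$ and $m\geqslant3$.

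For $\xi\leqslant1$, both $u-1$ and $n$ are $O(\xi^m+\epsilon)$. For $\xi\geqslant1$, $\nu=O(\epsilon^2)$. Hence $\nu n$ and $\nu(H^{-2}-H_0^{-2})$ are $O(\epsilon)$ along the whole curve. Equations (15), (16) and (20) now give

$$s=gH^3x^{m-1}S,\qquad S=1-\gamma\nu+O(\epsilon),\qquad \frac{dS}{d\ln\xi}=(m-1)\gamma\nu+O(\epsilon),$$

$$r=(1+\beta)(1-\gamma\nu)-1+O(\epsilon)\leqslant\beta+O(\epsilon).\tag{23}$$

Therefore, by (22),

$$\frac{ds}{d\ln\xi}=gH^3x^{m-1}\big[m-1+3n_0+O(\epsilon)\big]>0.\tag{24}$$

### 4.3. Asymptotes and Regularity

At the boundary $\gamma\nu=2$ we have $S<0$, and for large $\xi$ we have $S>0$. By (24), $s$ has exactly one zero. At that zero $K=0$, so (16) gives $r=-1$ exactly, that is, $y=h$. This point is the exponential solution $E_{3+D}$, with

$$H_*=H_0\big(1+O(\epsilon)\big),\qquad h_*=-(\gamma/g)^{1/(m-1)}\big(1+O(\epsilon)\big).\tag{25}$$

Now let $\xi\to\infty$ at fixed $\epsilon$. All the $\nu_k$ tend to zero, and dividing the constraint by $gH^3x^m$ gives $Z\to0$. Hence $\delta\to\delta_K$ and $r\to\beta+O(\epsilon)>0$, and $s/H^{2N-1}$ has a positive limit. The vector $\mathbf P$ thus exists and has no zero component.

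Along the curve $\theta=H(3+O(\epsilon))>0$. The equation for $r$ has the nonzero derivative $L+T\delta K$, the root $u(\xi)$ is simple, and (24) holds. So the curve is regular in the three-block space. The point $\mathbf P$ is regular for $F^{\rm top}$ by the same argument, using $\partial_\delta Z\neq0$ and the homogeneity of $s^{\rm top}$.

It remains to split the block $h$. The expansion used for $L$ gives

$$F_{hh}=|c_N|\binom{d-2}{m-3}H^3x^{m-2}\left[\frac{m\beta}{m-2}-r+O(\epsilon)\right].$$

This is positive by (23), and so is $F^{\rm top}_{hh}$ at $\mathbf P$. The transition is therefore regular in the whole space $H_1=H_2=H_3$, with no condition on the extra dimensions.

Finally, the logarithmic rate of change of the extra-dimensional volume is $x(r-d)<0$. At the final point, $F_{HH}=1+O(|h_*|+g|h_*|^m)$, which tends to $1$ as $g\to\infty$.

### 4.4. Conclusions on the $\Lambda$-Term Case

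The Lemma now gives our main result.

**Theorem 2.** *Let $N\geqslant3$, $D\geqslant2N-2$, $\Lambda>0$ and $\alpha\Lambda>-3/2$, and let $c_3,\dots,c_{N-1}$ be arbitrary. There is a $c_*>0$ such that the following holds for every $c_N<-c_*$. Among the data satisfying the constraint, with $H_1=H_2=H_3$ and unrestricted $H_4,\dots,H_{D+3}$, a nonempty open set gives smooth transitions $K_{2N-1}\to E_{3+D}$. On these solutions:*

* *the three-space expands, and the volume of the extra dimensions decreases, at all times;*
* *$D-1$ extra dimensions contract at all times, while the remaining one expands at first and later contracts;*
* *all the extra-dimensional rates tend to the same value $h_*<0$.*

*As $c_N\to-\infty$, the final state has $H_*^2\to\Lambda/6$, $h_*\to0$ and $F_{HH}\to1$, with $F_{hh}>0$.*

## 5. Discussion

We begin with the past asymptotes. In both constructions some extra dimensions expand initially. For $N\geqslant4$ this cannot be avoided. The following statement extends the finding of [13] to arbitrary anisotropy of the extra dimensions.

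**Theorem 3.** *For $N\geqslant4$ and $D\geqslant2N-3$, Equations (5) have no solution with $p_1=p_2=p_3>0$ and all the other exponents negative.*

*Proof.* Let $m=2N-3\geqslant5$ and $x_i=-p_{i+3}/p_1>0$. Since $\sum p_i>0$, we have $e_1(x)<3$. Moreover,

$$-e_{2N}(p)/p_1^{2N}=J(x)\equiv e_m(x)-3e_{m+1}(x)+3e_{m+2}(x)-e_{m+3}(x).$$

It suffices to show that $J-e_m/16\geqslant0$ on each simplex $x_i\geqslant0$, $e_1(x)=\text{const}<3$.

We use a classical equalization argument [15]. Choose a minimizer with as many zero coordinates as possible. If two coordinates are varied with their sum fixed, the function is affine in their product. If two positive coordinates of the minimizer were unequal, the product could be varied in both directions. The function would then be constant in it, and one more coordinate could be made zero. So all the positive coordinates are equal.

If there are fewer than $m$ of them, the function vanishes. Otherwise there are $m+q$ of them, equal to $1/X$ with $X>(m+q)/3$. Put $a=q/(m+1)$, $w=X-a$ and $v=a(a+1)/(m+2)$. Then

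$$\frac{X^3J}{e_m}=X^3-3aX^2+\frac{3a(q-1)}{m+2}X-\frac{a(q-1)(q-2)}{(m+2)(m+3)}=w^3-3vw-\frac{2v(2a+1)}{m+3}.$$

Since $X>2a+5/3$, we have $w>X/2$, $v\leqslant w^2/7$ and $(2a+1)/(m+3)\leqslant w/4$. The right-hand side is therefore at least $w^3/2>X^3/16$. ∎

So the single initially expanding extra dimension in Theorem 2 is the least possible departure from contraction of all of them.

It was asked in [13] whether, with a $\Lambda$-term, a two-block model might reach $E_{3+D}$ from a Kasner regime with other signs. For regular transitions the answer is no. Such a transition has $C\neq0$, since $\Psi$ is locally injective. By (3) and (4), $H-h$ then never vanishes, so $p_H\geqslant p_h$. Equation (5) forces $p_H>0>p_h$, which Theorem 3 excludes for $N\geqslant4$.

We turn to the bounds on the parameters. Theorem 2 covers every $\alpha>0$ and $\Lambda>0$, so the upper bound in (1) is specific to EGB gravity. It also covers $\alpha=0$ and $-3/2<\alpha\Lambda<0$. Together, Theorems 1 and 2 give transitions for every $\alpha>0$ and every $\Lambda$, for suitable higher couplings, when $N\geqslant3$ and $D\geqslant\max(6,2N-2)$ is even. Already in cubic gravity, Theorem 2 gives $K_5\to E_{3+D}$ for all $D\geqslant4$, whereas two isotropic subspaces require $D\geqslant8$ [12,13].

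The final state in Theorem 2 has a further useful property. The quantities $F_{HH}$ and $F_{hh}$ are the kinetic coefficients of shear in the two subspaces. In EGB gravity, De Felice and Larrouturou [16] showed that on $E_{3+D}$ both are positive only if $-2/(D-2)<h/H<-1/(D-1)$. In (25) both are positive while $|h_*|/H_*$ is arbitrarily small, so the effective Newton constant can vary arbitrarily slowly.

The results have three limitations.

First, as in [9,12,13], the three-space is assumed to be exactly isotropic, and here this assumption matters. Near the Kasner end, $F_{HH}\simeq-2c_Ne_{2N-2}(H_4,\dots,H_{D+3})$. In both constructions this has the opposite sign to $F_{HH}$ at $E_{3+D}$. By (3) and (4), $F_{12}$ cannot change sign if $H_1\neq H_2$. So no solution with an anisotropic three-space stays close to ours over the entire history. The final state itself is regular in the full Bianchi-I space, and is therefore a local attractor there.

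Second, we make no claim about inhomogeneous perturbations.

Third, the thresholds on $\ell$ and $c_N$ are proved to exist but are not computed, and the case of odd $D$ with $\Lambda\leqslant0$ is not covered.

## 6. Conclusions

We have proved that the compactification transition from the high-energy Kasner regime to $E_{3+D}$, previously known only in quadratic and cubic Lovelock gravity, exists at every Lovelock order. With a positive $\Lambda$-term it exists for every number of extra dimensions that admits a Kasner regime with nonzero exponents. It then occurs on an open set of data with isotropic three-space, and with no upper bound on $\alpha\Lambda$. In vacuum it exists for even $D\geqslant\max(6,2N-2)$ and arbitrarily small higher couplings. From the quartic order on, at least one extra dimension must fail to contract initially, and one is enough. Whether such transitions also exist for an open set of fully anisotropic data when $N\geqslant4$ remains open.
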